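\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hr}{\leq_{\mathrm{hr}}}

\begin{document}

\title{The $1/e$ law for improving pools in the game of best choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the game of best choice (secretary problem) when the candidates are
drawn independently from a pool that changes over time and the interviewer sees
only their relative ranks.  We prove that the classical $1/e$ guarantee holds,
for every number of candidates, whenever the pool improves in the hazard rate
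order.  One rule always suffices: wait until the probability that the best
candidate has already passed is $1/e$, then accept the next candidate who is
best so far.  This covers the reselect games of Hanson--Jones--Kim with any
number of filtering steps, noisy filters, and arbitrary increasing trends with
Gaussian or other log-concave noise.

\medskip \noindent
Record events are dependent in these models, so the odds theorem does not apply.
We use Wu's modified logarithmic Sobolev inequality to show that a cutoff which
passes over the best candidate with probability $u$ wins with probability at
least $u\log(1/u)$.  We also show that ordinary stochastic improvement gives no
constant guarantee.  For such pools of size $N$, the worst-case success
probability of the best cutoff has order exactly $1/\log^2 N$, and that of the
best strategy of any kind is $O(1/\log N)$.
\end{abstract}

\maketitle

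%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How much of the classical secretary problem survives if the candidates get
better as the search goes on?  When $N$ candidates are sampled from one fixed
population, an interviewer who sees only relative ranks can hire the best of
them with probability at least $1/e$, and this constant is optimal as $N$ grows
(see \cite{GM,Ferguson}).  But an interviewer learns where to look and whom to
screen out, and populations have trends of their own.  The ranking permutation
is then no longer uniform.  The constant $1/e$ can be lost under non-uniform
models \cite{Crews,KKN}, so one would like a natural condition on the changing
pool that preserves it.

Hanson, Jones and Kim \cite{HJK} recently proposed a model of such learning.
In their \emph{reselect game}, each candidate is uniformly distributed above a
bar that rises over time.  The resulting distribution on permutations goes back
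to Steck \cite{Steck}.  They solve the game when the bar rises once, at a
position not too close to the end, and find that the optimal strategy depends on
more than the position of the current candidate.  They leave the general
reselect game open.

The usual route to a $1/e$ bound passes through independence of the
\emph{record events}, that is, the events that the $i$th candidate is best so
far.  This is the setting of Pfeifer \cite{Pfeifer}, where the distribution
functions are powers of a single one, and of Bruss's odds theorem
\cite{Bruss00,Bruss03}.  Such independence is exceptional.  It fails for
reselect games (Example~\ref{e:three}) and for a linear trend with Gaussian
noise \cite{WFK}.  It also fails for the maximum of exponential variables with
unequal means, one of the Luce models that Pinsky \cite{Pinsky} leaves open.
Allaart and Islas \cite{AI} obtain a $1/e$ bound for arbitrary independent
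candidates (see also \cite{EHLM}), but their interviewer observes numerical
values.

In this paper, we prove that relative ranks are enough whenever the pool
improves in the following sense: among candidates who clear any given bar, the
later ones are stochastically better.  This is the \emph{hazard rate order}.
Let $u$ be the probability that the best candidate is among the first $k$.  We
show that rejecting $k$ candidates and accepting the next record wins with
probability at least
\[ u \log (1/u) \]
(Theorem~\ref{t:entropy}), and that some $k$ always wins with probability at
least $1/e$ (Theorem~\ref{t:main}).  Neither bound has an error term.  The
expression $u\log(1/u)$ and the idea of waiting until a $1/e$ quantile are
familiar from Bruss's $1/e$ law \cite{Bruss84}, in which arrival times are
independent of quality.  Here quality depends on time, and the expression arises
as a term in the entropy of a function of an exponential random variable.  We
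control that entropy with an inequality of Wu \cite{Wu}.

Section~\ref{s:2} defines improving pools and states the main results.  In
Section~\ref{s:3} we prove the entropy bound, together with a surplus that comes
from the discreteness of the candidates.  Since $u$ will usually jump over
$1/e$, we have to split one candidate in two, and Section~\ref{s:4} shows that
the surplus pays for doing so.  Section~\ref{s:5} gives applications and proves
that the hazard rate order cannot be replaced by the usual stochastic order
(Theorem~\ref{t:stoch}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Improving pools}\label{s:2}

A {\bf pool} is a sequence $X_1, \ldots, X_N$ of independent real random
variables with continuous distribution functions $F_i$.  We write $\bar F_i =
1-F_i$.  The player knows the $F_i$, but at step $i$ sees only the relative
order of $X_1, \ldots, X_i$, and must then accept or reject candidate $i$ for
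good.  The player {\bf wins} by accepting the largest of all $N$ values.
Candidate $i$ is a {\bf record} if $X_i$ exceeds all earlier values.

\begin{definition}\label{d:hr}
We write $X_i \hr X_j$ if
\begin{equation}\label{e:hr}
 \bar F_i(y)\, \bar F_j(x) \leq \bar F_i(x)\, \bar F_j(y) \qquad \text{for all } x \leq y.
\end{equation}
The pool is {\bf improving} if $X_i \hr X_j$ whenever $i<j$.  It is {\bf
stochastically increasing} if $\bar F_i \leq \bar F_j$ whenever $i<j$.
\end{definition}

Condition (\ref{e:hr}) is the standard hazard rate order \cite{SS}.  It says
that $\P(X_i > y \mid X_i > x) \leq \P(X_j > y \mid X_j > x)$.  Letting $x \to
-\infty$ shows that improving pools are stochastically increasing.

\begin{definition}
For $0 \leq k \leq N$, the strategy with {\bf cutoff} $k$ rejects the first $k$
candidates and accepts the next record, if there is one.  Let $W(k)$ be its
probability of winning.  Let $p_i$ be the probability that candidate $i$ is the
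best, and put $u(k) = p_1 + \cdots + p_k$.

For $0 \leq \theta \leq 1$, the cutoff $\tau = k-1+\theta$ means that we use
cutoff $k$ with probability $\theta$ and cutoff $k-1$ otherwise.  Accordingly,
we extend $W$ and $u$ to $[0,N]$ by linear interpolation.
\end{definition}

\begin{lemma}\label{l:mono}
In a stochastically increasing pool, $p_1 \leq p_2 \leq \cdots \leq p_N$.
\end{lemma}
\begin{proof}
Let $i<j$.  Write $X_i = F_i^{-1}(U)$ and $X_j = F_j^{-1}(V)$ with $U,V$
independent and uniform, and let $B$ be the largest of the other values.  Since
$F_i^{-1} \leq F_j^{-1}$, the event $F_i^{-1}(U) > \max(F_j^{-1}(V), B)$ is
contained in the event $F_j^{-1}(U) > \max(F_i^{-1}(V), B)$.  These events have
probabilities $p_i$ and $p_j$.
\end{proof}

In particular, an improving pool has a unique cutoff $\tau^*$ with $u(\tau^*) =
1/e$.  Our two main results are as follows, where $0 \log(1/0) = 0$.

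\begin{theorem}\label{t:entropy}
Let $1 \leq k < N$, and suppose that $X_i \hr X_j$ whenever $i \leq k < j$.  Then
\[ W(k) \geq u(k) \log \frac{1}{u(k)}. \]
\end{theorem}

\begin{theorem}\label{t:main}
Every improving pool satisfies $W(\tau^*) \geq 1/e$.  Consequently, one of the
two cutoffs $\lfloor \tau^* \rfloor$ and $\lceil \tau^* \rceil$ wins with
probability at least $1/e$.
\end{theorem}

Identically distributed pools are improving, so no larger constant holds for
all $N$, even if arbitrary strategies are allowed.  One might hope to prove
Theorem~\ref{t:main} by showing that improvement can only help the player.  This
is false already for three candidates.

\begin{example}\label{e:three}
Let $X_1, X_2, X_3$ be uniform on $(0,1)$, $(\frac15,1)$, $(\frac25,1)$.  This
is a reselect game, and the pool is improving.  The relative orders have the
following probabilities.
\[
\begin{array}{c|cccccc}
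\text{order} & 123 & 132 & 213 & 312 & 231 & 321 \\ \hline
40 \times \text{probability} & 12 & 9 & 7 & 6 & 3 & 3
\end{array}
\]
Optimal play wins with probability $W(1) = W(2) = 19/40$, which is below the
classical value $1/2$.  The record events at positions $2$ and $3$ have
probabilities $24/40$ and $19/40$, and both occur with probability $12/40$, so
they are positively correlated.
\end{example}

For the proofs, it is convenient to reverse the order.  Define the {\bf cost}
of candidate $i$ to be $Y_i = 1/(1+e^{X_i})$, so the best candidate has the
smallest cost, and let $Q_i(t) = \P(Y_i \leq t)$.  We call the pool {\bf
regular} if each $Q_i$ is a piecewise linear increasing bijection of $[0,1]$.
For a regular pool, $X_i \hr X_j$ means that $Q_i/Q_j$ is nondecreasing on
$(0,1]$.

\begin{lemma}\label{l:regular}
It suffices to prove Theorems~\ref{t:entropy} and \ref{t:main} for regular pools.
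\end{lemma}
\begin{proof}
Given any pool and an integer $M \geq 2$, put
\[ \rho_{i,m} = \frac{Q_i((m-1)/M)}{Q_i(m/M)} \qquad (2 \leq m \leq M), \]
with $0/0 = 0$.  Then $Q_i(m/M) = \prod_{l>m} \rho_{i,l}$ for $1 \leq m \leq M$,
and $X_i \hr X_j$ implies $\rho_{i,m} \leq \rho_{j,m}$.  With $\varepsilon =
M^{-2}$, define
\[ \tilde Q_i(0) = 0, \qquad \tilde Q_i(m/M) = \prod_{l>m} \big(\varepsilon + (1-2\varepsilon)\rho_{i,l}\big) \quad (1 \leq m \leq M), \]
and interpolate linearly.  This gives a regular pool.  If $X_i \hr X_j$, then
$\tilde Q_i/\tilde Q_j$ is constant on $(0,1/M]$ and nondecreasing along the
grid.  A ratio of positive affine functions is monotone, so $\tilde Q_i/\tilde
Q_j$ is nondecreasing everywhere.  Thus the hypotheses are preserved.

On the grid we have $|\tilde Q_i - Q_i| \leq 1/M$, so $\tilde Q_i \to Q_i$
uniformly as $M \to \infty$.  Ties have probability zero in the original pool,
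so the distribution of the relative order converges.  Hence the functions $W$
and $u$ converge uniformly.  For an improving pool $\tau^*$ converges too,
because it is the unique solution of $u(\tau) = 1/e$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{The entropy bound}\label{s:3}

\subsection{The exponential scale}

The candidates before the cutoff matter only through their smallest cost.  After
an increasing change of scale, that cost is exponentially distributed.  This
leads to the following game.

\begin{definition}
A {\bf standard game} consists of independent positive random variables $Z, V_1,
\ldots, V_n$.  The {\bf benchmark} $Z$ has density $e^{-z}$.  Each $V_j$ has a
Lipschitz, piecewise smooth distribution function $q_j$ with $q_j(0) = 0$ and
$q_j < 1$ on $[0,\infty)$.  The player accepts the first $V_j$ that is less than
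$Z$, and wins if it is the smallest of all the variables.  We write
\[ \Lambda_j = -\log(1-q_j), \qquad \Lambda = \sum_{j=1}^n \Lambda_j, \qquad S = e^{-\Lambda} = \prod_{j=1}^n (1-q_j). \]
\end{definition}

The benchmark is the smallest variable with probability $u = \E S(Z)$.  Put $A_j
= \prod_{i<j}(1-q_i)$ and $B_j = \prod_{i>j}(1-q_i)$.  Conditioning on $Z = z$
and $V_j = y$, we find that the player wins by accepting $V_j$ with probability
\begin{equation}\label{e:wj}
 w_j = \int_0^\infty e^{-z} A_j(z) \int_0^z B_j(y)\, dq_j(y)\, dz.
\end{equation}

The hazard rate order will give us a growth condition on the $q_j$.  We
introduce it with a parameter $\kappa$, which is needed only in Section~\ref{s:4}.

\begin{definition}
For $0 \leq \kappa < 1$, let
\[ \xi_\kappa(z) = \int_0^z e^{\kappa y}\, dy \qquad \text{and} \qquad \varphi_\kappa(z) = \xi_\kappa(z)/z. \]
A function $q$ is {\bf $\kappa$-tame} if $q/\xi_\kappa$ is nonincreasing on
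$(0,\infty)$.  It is {\bf tame} if it is $0$-tame, that is, if $q(z)/z$ is
nonincreasing.
\end{definition}

Observe that $\varphi_\kappa$ is nondecreasing, $\varphi_\kappa \geq 1$, and
$\varphi_0 = 1$.  For a regular pool, we write $L_i = -\log(1-Q_i)$.

\begin{lemma}\label{l:ratio}
In a regular pool, if $X_i \hr X_j$ (in particular, if $i=j$), then $L_i/Q_j$ is
nondecreasing on $(0,1)$.
\end{lemma}
\begin{proof}
It is the product of $Q_i/Q_j$ and $L_i/Q_i = 1 + Q_i/2 + Q_i^2/3 + \cdots$, both
of which are positive and nondecreasing.
\end{proof}

\subsection{Wu's inequality}

For $a,b>0$, let
\[ \Psi(a,b) = a - b - b \log (a/b) \geq 0. \]
We use the following modified logarithmic Sobolev inequality from \cite{Wu}.

\begin{theorem}{\bf (Wu)}\label{t:wu}
Let $\Pi$ be a Poisson point process with $\sigma$-finite intensity measure
$\nu$, and let $G = G(\Pi)$ be positive and integrable.  Then
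\[ \E[G \log G] - \E G \, \log \E G \ \leq\ \E \int \Psi\big(G(\Pi),\, G(\Pi + \delta_x)\big)\, \nu(dx), \]
where $\Pi + \delta_x$ is the process with an extra point at $x$.
\end{theorem}

\begin{corollary}\label{c:wu}
In every standard game,
\begin{equation}\label{e:wu}
 u \log \frac1u \ \leq\ \int_0^\infty e^{-z} \left( S(z)\Lambda(z) + \int_0^z \frac{\Psi(S(y),S(z))}{z-y}\, dy \right) dz.
\end{equation}
\end{corollary}
\begin{proof}
Take $\nu(dx) = e^{-x}\,dx/x$ on $(0,\infty)$.  The sum of the points of $\Pi$
has Laplace transform $\exp\left(-\int (1-e^{-tx})\,\nu(dx)\right) = 1/(1+t)$,
so we may take this sum to be $Z$.  For $G = S(Z)$, Theorem~\ref{t:wu} reads
\[ -\E[S(Z)\Lambda(Z)] + u \log\frac1u \ \leq\ \int_0^\infty \!\! \int_0^\infty e^{-y}\, \Psi(S(y),S(y+x))\, \frac{e^{-x}}{x}\, dx\, dy. \]
Now substitute $z = y+x$.
\end{proof}

\subsection{Comparing entropy with the chance of winning}

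We will divide the right side of (\ref{e:wu}) into $n$ parts and compare the
$j$th part with $w_j$.  The next lemma makes this comparison for one candidate
and one value of the benchmark.

\begin{lemma}\label{l:one}
Suppose that $q_j$ is $\kappa$-tame.  For $z>0$, put $D = B_j(z)(1-q_j(z))$ and
\[ C_j(z) = D\,\Lambda_j(z) + \int_0^z \frac{B_j(y)\big(q_j(z)-q_j(y)\big) - D\big(\Lambda_j(z) - \Lambda_j(y)\big)}{z-y}\, dy. \]
Then
\[ C_j(z) \ \leq\ \int_0^z B_j(y)\, \varphi_\kappa(z-y)\, dq_j(y) \ -\ \frac14\, D\, \Lambda_j(z)^2. \]
\end{lemma}
\begin{proof}
Abbreviate $q = q_j$, $B = B_j$, $\xi = \xi_\kappa$, $\varphi = \varphi_\kappa$
and $\lambda = \Lambda_j(z)$.  We may assume $q(z)>0$.  Let $c = q(z)/\xi(z)$,
so that $q \geq c\,\xi$ on $[0,z]$ by tameness.  Thus
\[ \delta(y) := \frac{q(z)-q(y)}{1-q(z)} \ \leq\ \frac{c\,(\xi(z)-\xi(y))}{1-q(z)} =: r(y). \]
The numerator in the definition of $C_j(z)$ equals
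\[ (1-q(z)) \big( B(y)\,\delta(y) - B(z) \log(1+\delta(y)) \big). \]
Since $B(y) \geq B(z)$, this expression can only increase when we replace
$\delta(y)$ by $r(y)$.  We also have
\begin{equation}\label{e:xi}
 \xi(z)-\xi(y) = \xi'(y)\,(z-y)\,\varphi(z-y).
\end{equation}
Therefore
\begin{equation}\label{e:two}
 C_j(z) \ \leq\ c \int_0^z B(y)\,\varphi(z-y)\, d\xi(y) + D \left( \lambda - \int_0^z \frac{\log(1+r(y))}{z-y}\, dy \right).
\end{equation}

Consider the first integral.  The measures $c\,d\xi$ and $dq$ have the same mass
on $[0,z]$, and $dq$ gives at least as much mass to every initial interval.  The
integrand is nonincreasing in $y$, so replacing $c\,d\xi$ by $dq$ can only
increase this term.

For the second integral, note that $r$ decreases from $e^\lambda - 1$ to $0$,
and that $-r'(y)/r(y) \leq 1/(z-y)$ by (\ref{e:xi}).  Hence
\[ \int_0^z \frac{\log(1+r(y))}{z-y}\, dy \ \geq\ \int_0^{e^\lambda-1} \frac{\log(1+r)}{r}\, dr = \int_0^\lambda \frac{t\,dt}{1-e^{-t}} \ \geq\ \lambda + \frac{\lambda^2}{4}, \]
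because $t/(1-e^{-t}) = \frac t2 + \frac t2 \coth \frac t2 \geq \frac t2 + 1$.
Substituting both estimates into (\ref{e:two}) gives the result.
\end{proof}

\begin{theorem}\label{t:standard}
Consider a standard game in which $q_1$ is $\kappa$-tame and $q_2, \ldots, q_n$
are tame.  Then
\begin{equation}\label{e:standard}
 \sum_{j=1}^n w_j \ \geq\ u \log \frac1u \ +\ \frac14\, \E\Big[ S(Z) \sum_{j=1}^n \Lambda_j(Z)^2 \Big] \ -\ \frac{\kappa}{2(1-\kappa)}\, w_1.
\end{equation}
\end{theorem}
\begin{proof}
Changing the factors of $S$ from $y$ to $z$ one at a time, in order of arrival,
gives
\[ S(y) - S(z) = \sum_{j=1}^n A_j(z) \big(q_j(z)-q_j(y)\big) B_j(y). \]
Moreover, $S = A_j B_j (1-q_j)$ for each $j$, and
\[ \Psi(S(y),S(z)) = S(y) - S(z) - S(z) \sum_{j=1}^n \big(\Lambda_j(z) - \Lambda_j(y)\big). \]
So the expression in parentheses in (\ref{e:wu}) is exactly $\sum_j A_j(z) C_j(z)$.

Apply Lemma~\ref{l:one} to each $C_j(z)$, with parameter $\kappa$ for $j=1$ and
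parameter $0$ for $j \geq 2$.  Then multiply by $e^{-z}A_j(z)$ and integrate.
The subtracted terms add up to the middle term of (\ref{e:standard}).  For $j
\geq 2$, the remaining term is $w_j$ by (\ref{e:wj}).  For $j=1$ we have $A_1 =
1$, and the substitution $z = y+x$ turns the remaining term into
\[ \int_0^\infty e^{-y} B_1(y)\, dq_1(y) \int_0^\infty e^{-x} \varphi_\kappa(x)\, dx = w_1 \sum_{i \geq 0} \frac{\kappa^i}{i+1} \leq w_1 \left( 1 + \frac{\kappa}{2(1-\kappa)} \right). \]
Rearranging yields (\ref{e:standard}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
Assume the pool is regular.  The function $z(t) = L_1(t) + \cdots + L_k(t)$ is a
piecewise smooth bijection from $[0,1)$ to $[0,\infty)$, with derivative bounded
below by a positive constant.  We have $\P(\min_{i \leq k} Y_i > t) =
e^{-z(t)}$.  Hence
\[ Z = z\big(\min_{i \leq k} Y_i\big), \qquad V_j = z(Y_{k+j}) \quad (1 \leq j \leq N-k) \]
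is a standard game, with $u = u(k)$ and $\sum_j w_j = W(k)$.  By
Lemma~\ref{l:ratio}, each ratio $z(t)/Q_{k+j}(t)$ is nondecreasing, so each
$q_j$ is tame.  Apply Theorem~\ref{t:standard} with $\kappa = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Deriving the $1/e$ law}\label{s:4}

Throughout this section, the pool is regular and improving.  Write
\[ \tau^* = k-1+\theta \quad \text{with } 0 < \theta \leq 1, \qquad \alpha = 1-\theta, \qquad m = N-k. \]
If $\theta = 1$, then Theorem~\ref{t:entropy} already gives $W(\tau^*) \geq
1/e$.  If $k = N$, then $W(\tau^*) = \alpha p_N = 1 - u(\tau^*) = 1-1/e$.  So we
assume that $0<\theta<1$ and $m \geq 1$.

\subsection{Splitting a candidate}

Represent the cost of candidate $k$ as $Y_k = \min(Y',Y'')$, where $Y'$ and
$Y''$ are independent of each other and of the other candidates, and
\[ \P(Y'>t) = e^{-\theta L_k(t)}, \qquad \P(Y''>t) = e^{-\alpha L_k(t)}. \]
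We place $Y'$ before the cutoff and $Y''$ after it.  That is, we use the scale
\[ z(t) = L_1(t) + \cdots + L_{k-1}(t) + \theta L_k(t) \]
and define the {\bf split game} to be the standard game with $n = m+1$ and
\[ Z = z\big(\min(Y_1, \ldots, Y_{k-1}, Y')\big), \qquad V_1 = z(Y''), \qquad V_j = z(Y_{k+j-1}) \quad (2 \leq j \leq n). \]

\begin{lemma}\label{l:split}
In the split game, $u = 1/e$, $w_1 = \alpha p_k$, and $\sum_j w_j = W(\tau^*)$.
\end{lemma}
\begin{proof}
We have $\P(Y'<Y'',\, Y_k>t) = \int_t^1 \theta e^{-L_k}\, dL_k = \theta
e^{-L_k(t)}$.  So the event $Y'<Y''$ has probability $\theta$ and is independent
of $(Y_1, \ldots, Y_N)$.  On this event $V_1$ is rejected, and the split game is
the original game with cutoff $k$.  On the complement, $V_1$ is accepted exactly
when candidate $k$ is a record, and otherwise the benchmark comes from the first
$k-1$ candidates.  This is the original game with cutoff $k-1$.  It follows that
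$\sum_j w_j = W(\tau^*)$, that $w_1 = \alpha p_k$, and that $u = u(k-1)+\theta p_k = 1/e$.
\end{proof}

Let $s = s(z)$ denote $L_k$ expressed in the new scale, so $s(z(t)) = L_k(t)$.
Since the pool is stochastically increasing,
\begin{equation}\label{e:s}
 \Lambda_1 = \alpha s \qquad \text{and} \qquad \Lambda_j \geq s \quad (j \geq 2).
\end{equation}
By Lemma~\ref{l:ratio}, the functions $1-e^{-s}$ and $q_2, \ldots, q_n$ are
tame.  The function $q_1 = 1-e^{-\alpha s}$ need not be tame, but its failure is
bounded independently of the pool.

\begin{lemma}\label{l:kappa}
The function $q_1$ is $\kappa$-tame for $\kappa = \theta/4$.
\end{lemma}
\begin{proof}
Use $s \in (0,\infty)$ as the variable, and write $z = x(s) + \theta s$, where
$x$ is $L_1 + \cdots + L_{k-1}$.  We must show that $\xi_\kappa(z)/(1-e^{-\alpha
s})$ is nondecreasing.  Fix $s_0>0$, and let
\[ a = \frac{x(s_0)}{1-e^{-s_0}} \geq 0, \qquad \zeta(s) = a(1-e^{-s}) + \theta s. \]
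By Lemma~\ref{l:ratio}, $x(s)/(1-e^{-s})$ is nondecreasing.  So $z \leq
\zeta(s)$ for $s \leq s_0$, with equality at $s_0$.  It therefore suffices to
show that $\xi_\kappa(\zeta(s))/(1-e^{-\alpha s})$ is nondecreasing.

The numerator and denominator both vanish at $0$, so it is enough that the ratio
of their derivatives, $e^{\kappa \zeta}\, \zeta'\, e^{\alpha s}/\alpha$, be
nondecreasing.  As $\zeta'' = \theta - \zeta'$, the logarithmic derivative of
this ratio is
\[ \kappa \zeta' + \frac{\theta}{\zeta'} - 1 + \alpha = \theta \left( \frac{\zeta'}{4} + \frac{1}{\zeta'} - 1 \right) = \frac{\theta\, (\zeta'-2)^2}{4\zeta'} \geq 0. \qedhere \]
\end{proof}

Thus Theorem~\ref{t:standard} applies to the split game.  We refer to the middle
term of (\ref{e:standard}) as the {\bf surplus}.  It remains to show that the
surplus is at least as large as the term subtracted from it.

\subsection{Bounding the surplus}

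The surplus would be small if $S$ dropped abruptly from near $1$ to near $0$.
The next two lemmas rule this out.

\begin{lemma}\label{l:union}
In the split game, $1-S$ is tame.
\end{lemma}
\begin{proof}
A continuous, piecewise smooth function $1-e^{-\lambda(z)}$ is tame if and only
if $z \lambda' \leq e^\lambda - 1$ wherever the derivative exists.  Let $R =
\Lambda_2 + \cdots + \Lambda_n$.  Then
\[ z\Lambda' \leq \alpha(e^s-1) + \sum_{j \geq 2} (e^{\Lambda_j}-1) \leq \alpha(e^s-1) + e^R - 1. \]
Since $m \geq 1$, we have $R \geq s$ by (\ref{e:s}), and so $e^s - 1 \leq s e^s
\leq s e^R$.  Hence $z \Lambda' \leq (1+\alpha s)e^R - 1 \leq e^\Lambda - 1$.
\end{proof}

\begin{lemma}\label{l:moment}
Let $S : [0,\infty) \to (0,1]$ be continuous and nonincreasing.  If $1-S$ is
tame and $\E S(Z) = 1/e$, then
\[ \E\big[ S(Z) \log^2 S(Z) \big] \geq \frac19. \]
\end{lemma}
\begin{proof}
Let $\sigma = 1-S$ and $f(v) = (1-v)\log^2(1-v)$, with $f(1)=0$.  We must bound
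$\E f(\sigma(Z))$.  Put $c = 1-e^{-2}$.  At $v = 1-e^{-\lambda}$ we have $f'(v)
= \lambda(2-\lambda)$.  So $f'$ is nonnegative on $[0,c]$, and is nonpositive
and decreasing on $[c,1)$.

We compare $\sigma$ with the functions $\sigma_b(z) = \min(z/b,1)$, for which
\[ I(b) := \E f(\sigma_b(Z)) = b \int_0^1 e^{-bv} f(v)\, dv. \]
Note that $\E \sigma_1(Z) = 1-1/e = \E \sigma(Z)$, and that
\[ I(1) = \frac1e \int_0^1 e^v\, v \log^2 v \, dv = \frac1e \sum_{i \geq 0} \frac{2}{i!\,(i+2)^3} > \frac1e \left( \frac14 + \frac{2}{27} + \frac1{64} + \frac1{375} \right) > \frac18. \]
Since $\sigma$ is nondecreasing and tame, it has the following property for each $z_0>0$:
\begin{equation}\label{e:between}
 \text{if $\sigma(z_0) = z_0/b$, then $\sigma(z)$ lies between $\sigma_b(z)$ and $\sigma(z_0)$ for all $z$.}
\end{equation}
There are three cases.

First, suppose $\sigma(c) \geq c$.  As $\sigma(1)<1$, we have $\sigma(z_0) = z_0$
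for some $z_0 \in [c,1)$.  The function $g(v) = f(v) - f'(z_0)v$ increases on
$[0,z_0]$ and decreases on $[z_0,1]$.  By (\ref{e:between}), $g(\sigma(z)) \geq
g(\sigma_1(z))$ for all $z$.  The linear terms cancel when we take expectations,
leaving $\E f(\sigma(Z)) \geq I(1) > 1/8$.

Next, suppose $\sigma(c) < c \leq \sigma(5/4)$.  Then $\sigma(bc) = c$ for some
$b \in [1,3/2]$.  By (\ref{e:between}), $f(\sigma(z)) \geq f(\sigma_b(z))$ for
all $z$.  So
\[ \E f(\sigma(Z)) \geq I(b) \geq b e^{1-b} I(1) \geq \frac32\, e^{-1/2} \cdot \frac18 > \frac19. \]

Finally, suppose $\sigma(5/4)<c$.  For $0 < v = 1-e^{-\lambda} \leq c$ we have
\[ \frac{f(v)}{v^2} = \left( \frac{\lambda/2}{\sinh(\lambda/2)} \right)^2 \geq \frac{1}{\sinh^2 1} > 0.72. \]
Also, $\P(Z \leq 5/4) < 0.72$ and $\E[\sigma(Z);\, Z \leq 5/4] \geq 1 - e^{-1} -
e^{-5/4} > 0.345$.  The Cauchy--Schwarz inequality now gives
\[ \E f(\sigma(Z)) \geq 0.72\, \E[\sigma(Z)^2;\, Z \leq 5/4] \geq 0.345^2 > \frac19. \qedhere \]
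\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As before, let $R = \Lambda_2 + \cdots + \Lambda_n$.  By (\ref{e:s}), we have
$\Lambda = \alpha s + R$ and $R \geq ms$.  The ratio $(\alpha^2 s + R)/(\alpha s
+ R)$ increases with $R$, so it is at least $(\alpha^2+m)/(\alpha+m)$.  Combining
this with the Cauchy--Schwarz inequality, we obtain
\[ \sum_{j=1}^n \Lambda_j^2 \ \geq\ \frac{(\alpha^2 s + R)^2}{\alpha^2+m} \ \geq\ \frac{\alpha^2+m}{(\alpha+m)^2}\, \Lambda^2. \]
Here
\[ \frac{\alpha^2+m}{\alpha+m} \geq \frac{\alpha^2+1}{\alpha+1} = (\alpha+1) + \frac{2}{\alpha+1} - 2 \geq 2\sqrt2-2, \]
and Lemma~\ref{l:mono} gives
\[ 1-\frac1e = \alpha p_k + p_{k+1} + \cdots + p_N \geq (\alpha+m)\, p_k. \]
By Lemmas~\ref{l:union} and \ref{l:moment}, we have $\E[S(Z)\Lambda(Z)^2] \geq
1/9$.  So the surplus is at least
\[ \frac14 \cdot \frac19 \cdot \frac{2\sqrt2-2}{1-1/e}\, p_k \ \geq\ 0.036\, p_k. \]

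On the other hand, with $\kappa = \theta/4$ and $w_1 = \alpha p_k$, the term
subtracted in (\ref{e:standard}) is
\[ \frac{\theta(1-\theta)}{2(4-\theta)}\, p_k \ \leq\ 0.036\, p_k, \]
because the quadratic $\theta^2 - 1.072\,\theta + 0.288$ has negative
discriminant.  Theorem~\ref{t:standard}, with Lemmas~\ref{l:split} and
\ref{l:kappa}, now yields $W(\tau^*) \geq u \log(1/u) = 1/e$.  The last
assertion follows because $W(\tau^*)$ is a weighted average of $W(\lfloor \tau^*
\rfloor)$ and $W(\lceil \tau^* \rceil)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Applications and limitations}\label{s:5}

\subsection{Filters and trends}

\begin{corollary}\label{c:models}
The cutoff $\tau^*$ wins with probability at least $1/e$ in each of the
following pools.
\begin{enumerate}
\item {\bf Filters.}  For each $i<N$, the law of $X_{i+1}$ is the law of $X_i$
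conditioned on passing a test, where the probability of passing is a
nondecreasing function of quality.
\item {\bf Trends.}  We have $X_i = c_i + E_i$, where $c_1 \leq \cdots \leq c_N$
and the $E_i$ are independent with a common continuous, log-concave tail function
(for example, Gaussian, logistic, exponential or uniform noise).
\item {\bf Luce models.}  The $X_i$ are exponential with rates $\lambda_1 \geq
\cdots \geq \lambda_N > 0$.
\end{enumerate}
\end{corollary}
\begin{proof}
We check (\ref{e:hr}) for $i<j$.  In (1), we have $dF_j = g\, dF_i$ for a
nondecreasing function $g \geq 0$.  So $\bar F_j(x)/\bar F_i(x) = \E[g(X_i) \mid
X_i>x]$ is nondecreasing where it is defined, and both tails vanish elsewhere.
In (2), if $\bar F$ is the tail of the noise, then (\ref{e:hr}) reads
\[ \bar F(y-c_i)\, \bar F(x-c_j) \leq \bar F(x-c_i)\, \bar F(y-c_j). \]
The two arguments on the right lie between those on the left and have the same
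sum, so this follows from log-concavity.  Taking logarithms of the $X_i$ reduces
(3) to (2), with $c_i = -\log \lambda_i$ and $\bar F(x) = \exp(-e^x)$.
\end{proof}

\begin{example}
In the reselect game of \cite{HJK} with parameters $x_1, \ldots, x_N$, the
variable $X_i$ is uniform on $(1-b_i,1)$, where $b_i = x_i + \cdots + x_N$.  This
is case (1) with tests that are hard thresholds.  Hence every reselect game, with
any number of reselection steps of any strengths, can be won with probability at
least $1/e$ by a strategy that uses only a cutoff position.  To find it, add up
\[ p_i = \frac{1}{b_i} \int_0^{b_N} \prod_{j \neq i} \Big(1-\frac{y}{b_j}\Big)\, dy \]
until the sum reaches $1/e$.  The further rank information that optimal play uses
in \cite{HJK} is therefore not needed for the $1/e$ guarantee.
\end{example}

\begin{remark}
In the terminology of \cite{Pinsky}, case (3) is the inverse Luce distribution
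with the largest number ranked highest.  Pinsky obtains the $1/e$ bound when the
smallest number is ranked highest, where records are independent.
Corollary~\ref{c:models} supplies it in the dependent case for all nonincreasing
weights, including the Sukhatme weights $\lambda_i = N+1-i$ and the weights
$\lambda_i = q^i$ with $0<q \leq 1$.
\end{remark}

\subsection{Stochastically increasing pools}

It is natural to ask whether Theorem~\ref{t:main} holds as soon as each
candidate is stochastically better than the one before.  It does not hold there
with any positive constant.  Let $H_r = 1 + \frac12 + \cdots + \frac1r$, with $H_0=0$.

\begin{theorem}\label{t:stoch}
Let $N \geq 2$.
\begin{enumerate}
\item Every stochastically increasing pool has a cutoff $k$ with $W(k) \geq 1/(2H_N^2+2)$.
\item There is a stochastically increasing pool in which $W(k) \leq 4/H_N^2$ for
all $k$, and no strategy wins with probability greater than $2/H_N + 2/H_N^2$.
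\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $w = \max_k W(k)$.  If $i \leq k<j$, then cutoff $k$ wins whenever
candidate $j$ is best and candidate $i$ is second best.  This event has probability
\[ \int \bar F_j \prod_{l \neq i,j} F_l \; dF_i \ \geq\ \int \bar F_i \prod_{l \neq i} F_l \; dF_i = \E\big[\bar F_i(X_i);\ X_i \text{ is best}\big] \ \geq\ \frac{p_i^2}{2}, \]
since $\bar F_i(X_i)$ is uniform on $(0,1)$.  Thus $w/(N-k) \geq \frac12
\sum_{i \leq k} p_i^2$.  Sum over $1 \leq k<N$, and apply the Cauchy--Schwarz
inequality together with $p_N = W(N-1) \leq w$.  We get
\[ w H_N \ \geq\ \frac12 \sum_{i<N} (N-i)\, p_i^2 \ \geq\ \frac{(1-p_N)^2}{2H_N} \ \geq\ \frac{1-2w}{2H_N}, \]
which rearranges to (1).

For (2), write $r = N+1-i$ and set
\[ \varepsilon_i = 1 - \Big(\frac{H_{r-1}}{H_r}\Big)^2 = 1 - \Big(1 - \frac{1}{rH_r}\Big)^2 \leq \frac{2}{rH_r}. \]
These numbers increase with $i$, and $\varepsilon_N = 1$.  Let $U_1, \ldots, U_N$
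be independent and uniform on $(0,1)$.  Call candidate $i$ {\bf strong} if $U_i
\leq \varepsilon_i$, and define
\[ X_i = \begin{cases} N+2-U_i & \text{if candidate $i$ is strong,} \\ i+1-U_i & \text{otherwise.} \end{cases} \]
For a fixed value of $U_i$, this formula is nondecreasing in $i$, so the pool is
stochastically increasing.

Let $T$ be the position of the first strong candidate.  Then $\P(T \geq i) =
(H_r/H_N)^2$, so
\begin{equation}\label{e:T}
 \P(T=i) \leq \frac{2H_r}{rH_N^2} \leq \frac{2}{H_N^2}.
\end{equation}
Given $T=i$, a later candidate $j$ beats candidate $i$ exactly when $U_j<U_i$,
which has probability $\varepsilon_i/2$.  Hence
\begin{equation}\label{e:beat}
 \P(T=i,\ X_j>X_i) \leq \frac{2}{r^2 H_N^2} \qquad (j>i).
\end{equation}

We always have $X_1 < X_2 < \cdots < X_T$.  So a deterministic strategy can
accept candidate $T$ only if $T$ equals the position at which that strategy
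stops on an increasing sequence.  By (\ref{e:T}), this has probability at most
$2/H_N^2$.  Any other win requires a later candidate to beat $X_T$.  By
(\ref{e:beat}), this has probability at most $\sum_{r=1}^N 2(r-1)/(r^2H_N^2) \leq
2/H_N$.  The same total bound holds for randomized strategies by averaging.

Finally, consider a cutoff $k<N$.  If $T>k$, it accepts candidate $k+1$, and wins
only if $T=k+1$.  If $T \leq k$, it wins only if one of the last $N-k$ candidates
beats $X_T$.  Therefore
\[ W(k) \leq \frac{2}{H_N^2} + \sum_{r>N-k} \frac{2(N-k)}{r^2H_N^2} \leq \frac{4}{H_N^2}. \qedhere \]
\end{proof}

A player who sees the numerical values in the pool of part (2) still wins with
probability at least $1/e$, by \cite{AI}.  So under stochastic improvement the
restriction to ranks can cost an unbounded factor, whereas under hazard rate
improvement it leaves the $1/e$ guarantee intact.

\bigskip
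Our results give a guarantee for each improving pool, but they do not identify
its optimal strategy.  We close with three questions.

\begin{itemize}
\item For fixed $N$, what is the smallest value of the game over all improving
pools?  By Example~\ref{e:three}, it can be less than the classical value.

\item Gilbert and Mosteller \cite{GM} also study the classical game with several
choices allowed.  Are their limiting win probabilities lower bounds for every
improving pool?

\item For stochastically increasing pools and arbitrary strategies,
Theorem~\ref{t:stoch} places the worst case between the orders $1/\log^2 N$ and
$1/\log N$.  What is the true order?
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\end{document}
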